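\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\def\O{\mathcal O}\def\Q{\mathbf Q}\def\m{\mathfrak m}\def\n{\mathfrak n}
\def\q{\mathfrak q}\def\T{\mathbb T}\def\H{\mathbb H}\def\U{\mathcal U}
\def\Ql{\overline{\mathbb Q}_l}\def\rb{\overline\rho}\def\L{\mathfrak l}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[Mazur's principle without local hypotheses]{Level lowering and level raising: Mazur's principle without local hypotheses}
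\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m$ be a maximal ideal of the Hecke algebra of a similitude group of signature $(1,d-1)$, with torsion free localized cohomology. Suppose that $l\nmid 2d$ and that $\rb_\m$ stays irreducible over $F(\zeta_l)$. We prove that, at any split place $v\nmid l$, every irreducible component of the local lifting space contains an automorphic lift of the given weight and of the given level outside $v$. This yields Mazur's principle in dimension $d$, and all locally possible level raising, with no condition at $v$ or at $l$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F=EF^+$ be a CM field, with $E$ imaginary quadratic and $F^+$ totally real, and let $G/\mathbb Q$ be a Harris--Taylor similitude group of signature $(1,d-1)$, with $d\ge2$. Fix a prime $l$, a weight $\xi$, a split place $v\nmid l$ and a small enough level $I^v$ outside $v$ (see \S2). Let $\m$ be a maximal ideal of the anemic Hecke algebra, with residual representation $\rb=\rb_\m$.

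A \emph{lift} of $\m$ is a $\xi$-cohomological automorphic representation $\Pi$ of $G$ whose Satake parameters reduce to $\m$. It has a Galois representation $\rho_\Pi$. We suppose that $\m$ has a lift of level $I^v$, that is, with nonzero $I^v$-invariants. We ask which local representations $\rho_{\Pi,v}$ occur among such lifts.

Boyer \cite{Bo1} proved a Mazur principle in this setting: for one such lift, the monodromy at $v$ has the same Jordan type as that of $\rb_v$. He assumes that $\rb$ is irreducible, that $\m$ is KHT-free and KHT-typic, that $q_v$ has order $>d$ modulo $l$, and that $\rb_v^{ss}$ is a multiplicity free sum of characters.

\medskip\noindent\textbf{Main assumptions.}
\begin{itemize}
\item[(A1)] $\m$ is KHT-free (Definition \ref{free}).
\item[(A2)] $l\nmid 2d$, and $\rb$ is absolutely irreducible on $\mathrm{Gal}(\overline F/F(\zeta_l))$.
\end{itemize}
Condition (A1) holds if $\m$ is generic at one auxiliary place \cite{Bo3,CS}. If $[F(\zeta_l):F]>d$, as is assumed in \cite{Bo1}, then $l\nmid2d$ is automatic, and so is (A1) by \cite{Bo4}.

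\medskip\noindent\textbf{Main result.} Let $R_v$ be the universal lifting ring of $\rb_v$.

\begin{thm}\label{main}
Assume \textup{(A1)} and \textup{(A2)}. Every irreducible component of $\Spec (R_v\otimes\Ql)$ contains $\rho_{\Pi,v}$ for some lift $\Pi$ of $\m$ of weight $\xi$ and level $I^v$. In particular, for every lifting $r$ of $\rb_v$ to $\overline{\mathbb Z}_l$, there is such a $\Pi$ for which $\rho_{\Pi,v}$ and $r$ are isomorphic on inertia, monodromy included.
\end{thm}

Here $q_v$ and $\rb_v$ are arbitrary, and so are the weight and the level at $l$. Neither typicity nor adequacy is assumed. In automorphic terms we obtain the following (Corollary \ref{cor}).
\begin{itemize}
\item Some lift has the same conductor at $v$ as $\rb_v$. It is unramified at $v$ if $\rb_v$ is, even when $q_v\equiv1 \bmod l$ and Frobenius is scalar.
\item If $\rb_v^{ss}$ is a sum of characters, with any multiplicities, and the residual monodromy has Jordan type $(t_1,\dots,t_r)$, then some lift has $\Pi_v\simeq\St_{t_1}(\chi_1)\times\dots\times\St_{t_r}(\chi_r)$.
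\item If $q_v$ has order $>d$ and $\rb_v$ is a twist of $1\oplus\overline\epsilon\oplus\dots\oplus\overline\epsilon^{\,d-1}$, there are at least $2^{d-1}$ lifts. The bound in \cite{Bo1} is $d$.
\end{itemize}

For modular forms, results of this kind are due to Mazur, Ribet \cite{Ri} and Diamond--Taylor \cite{DT}. Helm \cite{He} proved a Mazur principle for $U(2,1)$. In any dimension, the closest results are the theorems on lifts of prescribed type in \cite{Ge} and \cite[Theorem 4.4.1]{BLGGT}. They require an adequate image and potential diagonalizability at $l$; see \cite{EGPZ} for the present state of this restriction. Yang \cite{Ya} proves level raising on definite unitary groups when $l$ is banal and Frobenius is regular semisimple, under further conditions.

One would like to replace (A2) by the irreducibility of $\rb$. We do not achieve this. The case $l\mid 2d$ and the case where $\rb$ becomes reducible over $F(\zeta_l)$ are not treated. In the latter case the theorem of \cite{Bo1} is therefore not contained in ours.

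\medskip
The idea is to apply Mazur's argument at a general point of a divisor of $\Spec R_v$, instead of at the closed point, which may be very degenerate. There are three ingredients.
\begin{itemize}
\item We patch the cohomology into a module supported on a union of components of $\Spec R_v$ (\S\S3--4). Ultrapatching is due to Scholze \cite{Sc}, and our auxiliary places are those of Thorne \cite{Th}. To avoid adequacy we work at points of characteristic $l$ with large image, in the spirit of Skinner--Wiles \cite{SW} and Pan \cite{Pa}.
\item The support crosses every divisor of characteristic zero (\S5). This uses Boyer's description of the nearby cycles. The comparison of two Frobenius eigenspaces by typicity comes from Mazur's argument and from \cite{Bo1,Bo5}.
\item The support crosses every component of the special fibre (\S6). This is a form of Taylor's Ihara avoidance \cite{Ta}, and it uses the generic structure of $R_v$ studied by Shotton \cite{Sh2}.
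\end{itemize}
The theorem follows because $\Spec R_v$ is connected in codimension one.

\section{KHT-Shimura varieties and their nearby cycles}

The division algebra $B$ and the group $G$ are as in \cite[I.7]{HT}. A place of $F$ is \emph{split} if it lies above a prime split in $E$ and $B$ is split there. If $v\mid p$, then
$$G(\mathbb Q_p)=\mathbb Q_p^\times\times G_v\times\textstyle\prod_w(B_w^{op})^\times,\qquad G_v=GL_d(F_v).$$
We take $I^v=U^p\times\mathbb Z_p^\times\times\prod_wU_w$, with $U^p$ small enough in the sense of \cite{HT}. Put $K=GL_d(\O_{F_v})$, with principal congruence subgroups $K(n)$. Let $S\ni l,p$ be a finite set of primes outside which $F$, $G$ and $I^v$ are unramified.

The coefficient ring $\O$ is finite over $\mathbb Z_l$, with uniformizer $\varpi$ and residue field $k$. We enlarge it whenever necessary. Write $\Gamma^+\supset\Gamma\supset\Gamma_\infty$ for the absolute Galois groups of $F^+$, $F$ and $F(\zeta_{l^\infty})$, and $\epsilon$ for the cyclotomic character. Let $\Sh_J$ be the Shimura variety of level $J$ and $V_\xi$ its $\O$-local system.

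\begin{defin}[\cite{Bo1}]\label{free}
The ideal $\m$ is KHT-free if $H^i(\Sh_{J,\overline F},V_\xi)_\m$ is torsion free for every $i$ and every small enough $J$.
\end{defin}

\subsection*{Galois representations}
As in \cite[VII.1.9]{HT}, we twist the Galois action on cohomology by the character given by the action of the central $\mathbb A_E^{\infty,\times}$. Since $\rb$ is irreducible, every lift $\Pi$ has cuspidal base change. We use the following facts.
\begin{itemize}
\item[(G1)] $\Pi$ contributes only to $H^{d-1}$, as $\Pi^\infty\otimes R(\Pi)$, and $R(\Pi)^{ss}$ is a multiple of $\rho_\Pi$. The latter is de Rham, with distinct Hodge--Tate weights determined by $\xi$. At a split place $w\nmid l$, $\Pi_w$ is generic and its Langlands parameter is the Frobenius semisimplified Weil--Deligne representation of $\rho_{\Pi,w}$ \cite{HT,TY}.
\item[(G2)] If $\rho_\Pi$ is irreducible on every open subgroup, then $R(\Pi)$ is semisimple \cite[Theorem 2.20]{FN}.
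\item[(G3)] $\rho_\Pi$ extends to a homomorphism from $\Gamma^+$ to the group $\mathcal G_d$ of \cite{CHT}, with a fixed multiplier. The invariants of a complex conjugation in the adjoint representation have dimension $d(d-1)/2$ \cite{BC}.
\end{itemize}

When the level varies only away from $l$, all the $\rho_\Pi$ become semistable over one fixed extension of each $l$-adic completion. Indeed, by de Jong's theorem, an alteration of the variety of base level has a proper semistable model over which the universal abelian scheme extends. The coverings in question are finite \'etale over this model, so Tsuji's theorem applies to all of them over the same field. The twisting character has bounded conductor at $l$.

Let $u$ run through the $n_S$ places of $F^+$ above $S$. Let $R_u$ be the $\O$-flat quotient of the $\mathcal G_d$-valued lifting ring at $u$, on which we impose, if $u\mid l$, the above Hodge--Tate weights and semistability. By \cite[Theorem A]{BG}, the completed tensor product $R^{loc}$ of the $R_u$ satisfies
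\begin{equation}\label{dimloc}
\dim R^{loc}\le 1+d^2n_S+\beta,\qquad \beta:=[F^+:\mathbb Q]\,d(d-1)/2 .
\end{equation}
One of its factors is $R_v$. For $\O$ large, its components are products of components of the factors \cite[Lemma 3.3]{BGHT}.

\subsection*{Local theory}
For $\varrho$ supercuspidal, let $r(\varrho)$ be its parameter, normalized as in (G1). We number its Zelevinsky line $(\varrho_c)_{c\in\mathbb Z}$ so that monodromy sends $r(\varrho_c)$ to $r(\varrho_{c+1})$. A segment $\Delta=[a,b]$ has a generalized Steinberg representation $\St(\Delta)$. For a multisegment $\n$, let $I(\n)=\times_{\Delta\in\n}\St(\Delta)$, and let $L(\n)$ be the irreducible representation with Langlands parameter $\n$. Two segments \emph{touch} if their union is a segment. They are \emph{linked} if moreover neither contains the other.
\begin{itemize}
\item[(Z)] \cite{Ze} The constituents of $I(\n)$ are the $L(\n')$, where $\n'$ is obtained from $\n$ by repeatedly replacing a linked pair by its union and its intersection. The representation $L(\Delta+\mathfrak u)$ occurs in $\St(\Delta)\times L(\mathfrak u)$. If $\Delta$ and $\Delta'$ are linked, then $\St(\Delta)\times\St(\Delta')$ and $\St(\Delta')\times\St(\Delta)$ are indecomposable of length two, with different socles.
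\item[(T)] \cite{SZ}, \cite[Theorem 3.7]{Sh1} Order inertial types by dominance of monodromy. For each type $\tau$ there is an irreducible representation $\sigma(\tau)$ of $K$ which occurs in every irreducible representation of $G_v$ of type $\tau$, and only in those of type $\preceq\tau$.
\item[(R)] \cite[\S2.4.4]{CHT}, \cite[\S\S2--3]{Sh1} The ring $R_v$ is a reduced complete intersection, flat of relative dimension $d^2$. Liftings have the form $\bigoplus_\theta\Ind(\theta\otimes r_\theta)$. Here $\theta$ is a fixed extension of an irreducible representation of the prime-to-$l$ inertia, and $r_\theta$ is given by matrices with $\Phi\Sigma\Phi^{-1}=\Sigma^{q_\theta}$. Thus $R_v$ is a power series ring over a completed local ring of a product $X$ of schemes of such pairs.
\end{itemize}

Over a field, fix the conjugacy classes of the matrices $\Sigma$. Each $\Phi$ then ranges over a coset of a centralizer. So this stratum of $X$ is smooth and dense in a component, and the map recording the unramified twists of the segments is flat on it. Consequently each component $C$ of $R_v$ has a generic inertial type $\tau_C$, and at its generic point the segments lie on distinct lines. Every lifting of type $\tau$ lies on a component of type $\tau$. A lifting attached to a generic representation of $G_v$ lies on a single component.

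\subsection*{Nearby cycles}
Let $\Psi=R\Psi(\Ql)[d-1]$ be the Hecke perverse sheaf of nearby cycles on the tower of special fibres at $v$, with its Weil--Deligne action and monodromy $N$. We use the following description, due to Harris--Taylor \cite{HT} and Boyer \cite{Bo2}; see also \cite[\S2]{Bo1}.

\begin{prop}\label{psi}
The sheaf $\Psi$ is a direct sum indexed by the inertial classes of supercuspidal representations $\varrho$ of the groups $GL_g(F_v)$. For the summand of $\varrho$, let $\mathcal P(t,j)$, $0\le j<t\le d/g$, be the bigraded piece belonging to $\ker N^{t-j}/\ker N^{t-j-1}$ and to $\mathrm{im}\,N^j/\mathrm{im}\,N^{j+1}$. Thus $N:\mathcal P(t,j)\simeq\mathcal P(t,j+1)$ for $j<t-1$. A nonzero multiple of $\mathcal P(t,j)$ is
$$\Ind_{P_{tg,d-tg}}^{G_v}\bigl(\mathcal F_t\otimes\St[0,t-1]\otimes r(\varrho_j)\bigr).$$
The unipotent radical acts trivially. The group $GL_{tg}(F_v)\times W_v$ acts on the perverse sheaf $\mathcal F_t$ through a quotient $\mathbb Z$, whose characters twist $\St[0,t-1]$ and $r(\varrho_j)$ by corresponding unramified characters.
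\end{prop}

\section{Taylor--Wiles systems without adequacy}

Under (A2) the semisimple elements of the residual image need not span $M_d$ \cite{Gu}. The following substitute will suffice.

\begin{lemma}\label{lie}
Let $H\subset GL(V)$ be a finite irreducible group, where $V$ has dimension $d$ over $\kappa=\overline{\mathbb F}_l$ and $l\nmid2d$. The Lie algebra $\L$ generated by the $l'$-elements of $H$ is $\End V$.
\end{lemma}

\begin{proof}
The $l'$-elements generate a normal subgroup of $l$-power index. It is irreducible by Clifford theory, because $l\nmid d$. So $\L$ is irreducible. For an $l'$-subgroup $A$, the algebra $\kappa[A]$ spanned by $A$ lies in $\L$. If $d=2$, then $\L$ contains $1$ and a rank one idempotent, hence both of its root spaces, and we are done. Let $d\ge3$.

\emph{a) Some $\kappa[A]$ contains three nonzero orthogonal idempotents.} Suppose not. Then each $V|_A$ is $\chi_1^{\oplus a}\oplus\chi_2^{\oplus(d-a)}$ or a multiple of a two-dimensional representation. If an $l'$-element $h$ has two eigenvalues of unequal multiplicities, let $\theta(h)$ be the more frequent one divided by the other. Otherwise put $\theta(h)=1$. On every $l'$-subgroup, $\theta$ is a linear character. By Brauer's characterization of characters, $h\mapsto\theta(h_{l'})$ lifts to a virtual character of $H$. It has degree $1$ and absolute value $1$, so it is a linear character. Let $H_0$ be its kernel.

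Suppose $H_0\ne H$, and let $P$ be a Sylow subgroup of $H_0$ for a prime other than $l$. By the Frattini argument, an $l'$-element $h\notin H_0$ normalizes $P$. On $\langle h\rangle P$ we have $\theta=\chi_1/\chi_2$, so $P$ is scalar. Hence $H_0$ is the product of a scalar group and an $l$-group. The latter is normal in $H$, hence trivial. So $H$ is abelian, which is absurd.

Therefore $\theta=1$. Then $2/d$ times the Brauer character of $V$ is a character on every $l'$-subgroup, hence a virtual Brauer character of $H$. As $V$ is irreducible, $d\le2$, a contradiction.

\emph{b) A matrix algebra inside $\L$.} Let $e_1+e_2+e_3=1$ be nonzero orthogonal idempotents in $\L$. As $l$ is odd, $\L_{ij}=e_i\L e_j$ lies in $\L$ for $i\neq j$. Let $\mathcal B$ be the associative algebra generated by the $e_i$ and the $\L_{ij}$. Then $[\L,\mathcal B]\subset\mathcal B$.

For a nonzero idempotent $e\in\mathcal B$ and $x\in\L$ we have $[x,e]=[x,e]e+e[x,e]$. So $\mathcal BeV$ is $\L$-stable and equals $V$. It follows that $\mathcal B$ has a single simple module, whose dimension $a\ge 3$ divides $d$. Since $l\nmid d$, the radical of $\mathcal B$ is the kernel of the trace form of $V$. It is therefore normalized by $\L$, and it vanishes by irreducibility. Thus $\mathcal B\simeq M_a(\kappa)$.

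For $i\ne j$, the space $e_i\mathcal Be_j$ is now spanned by products of spaces $\L_{rs}$ along walks from $i$ to $j$ that visit all three indices. If $r,s,u$ are distinct, then $\L_{rs}\L_{su}=[\L_{rs},\L_{su}]\subset\L_{ru}$. This lets us shorten any such walk of length at least $3$ while still visiting all three indices. Indeed, choose consecutive distinct $r,s,u$, and delete $s$ if it occurs elsewhere. If it does not, then up to symmetry the walk contains $r,s,u,r$. As its ends differ, it contains a second $u$, and we delete the first one. Hence $e_i\mathcal Be_j\subset\L$. Together with $1$ these blocks generate the Lie algebra $\mathcal B$, so $\mathcal B\subset\L$.

\emph{c) Conclusion.} Write $\End V=\mathcal B\otimes\mathcal B'$. Derivations of $\mathcal B$ are inner, so $\L\subset\mathcal B+\mathcal B'$. If $h=x+x'$ is an $l'$-element, then $h^2\in\L$ forces $x$ or $x'$ to be scalar. So every $l'$-element lies in $\mathcal B$ or in $\mathcal B'$. If $\mathcal B'\ne\kappa$, irreducibility gives a nonscalar $l'$-element in each. Their product is an $l'$-element lying in neither. Hence $\mathcal B=\End V$.
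\end{proof}

Let $A=k'[[t]]$ with $k'/k$ finite, and let $\rho:\mathbf\Gamma\to GL_d(A)$ be a homomorphism whose residual eigenvalues lie in $k'$. For a residual eigenvalue $\alpha$ of $\rho(\gamma)$, let $e_{\gamma,\alpha}\in A[\rho(\gamma)]$ be the corresponding projector.

\begin{lemma}\label{cocycle}
Suppose that $l\nmid d$, that $\rho$ has Zariski dense image, and that some $\rho(\gamma_0)$ has two distinct residual eigenvalues. If a cocycle $\phi:\mathbf\Gamma\to\ad\rho$ satisfies $\tr(e_{\gamma,\alpha}\phi(\gamma))=0$ for all $\gamma,\alpha$, then $t^a\phi$ is a coboundary for some $a$.
\end{lemma}

\begin{proof}
Summing over $\alpha$ gives $\tr\phi=0$. Over an algebraic closure of $A[1/t]$, let $\mathcal H$ be the Zariski closure of the image of $(\phi,\rho)$ in $\mathfrak{sl}_d\rtimes GL_d$. It surjects onto $GL_d$. Let $U$ be the kernel.

If $U\ne0$, it contains a nonzero vector fixed by the unitriangular group. This is a nilpotent matrix of rank one, and its conjugates generate $\mathfrak{sl}_d$ additively. So $\mathcal H=\mathfrak{sl}_d\rtimes GL_d$ is connected, and the image of the coset $\gamma_0\ker(\rho\bmod t)$ is dense in it. But a general $(Y,h)$ has $h$ regular semisimple and $\tr(eY)\ne0$ for all spectral projectors $e\ne0,1$ of $h$. This contradicts the hypothesis.

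So $U=0$. By Jordan decomposition, an element $(Y,h)\in\mathcal H$ with $h$ semisimple is semisimple. It is then conjugate to $(0,h)$, and $\tr(Yh)=0$. By density this holds on all of $\mathcal H$. The first order deformation $(1+\varepsilon\phi)\rho$ thus has constant trace. By Carayol's lemma it is trivial over $A[1/t]$.
\end{proof}

A \emph{Taylor--Wiles place of level $\nu$} is a place $w$ of $F$ of degree one, not above $S$, with $q_w\equiv1\bmod l^\nu$, together with a Frobenius element and an eigenvalue $\alpha$ of $\rb(\Frob_w)$. Its \emph{residual pair} is $(\rb(\Frob_w),\alpha)$. Let $D_w$ be the quotient of order $l^\nu$ of the multiplicative group of its residue field, with generator $\delta_w$.

A lifting at $w$ splits as $\rho_\alpha\oplus\rho'$, where $\rho_\alpha$ lifts the generalized $\alpha$-eigenspace. Let $e_w$ be the projector onto $\rho_\alpha$. Following \cite{Th}, we require that $\rho'$ be unramified and that inertia act on $\rho_\alpha$ by a scalar character of $D_w$.

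For a set $Q$ of such places with distinct residue characteristics, let $R_Q$ be the $\mathcal G_d$-valued deformation ring with these conditions at $Q$, with frames and the conditions $R_u$ above $S$, and unramified elsewhere. We choose a representative of the universal deformation, lifting a fixed one for $Q=\emptyset$. Then $R_Q$ is an algebra over $R^{loc}$ and over $\mathcal T[D_Q]$, where $D_Q=\prod D_w$ and $\mathcal T$ is the power series ring in the $d^2n_S$ framing variables.

A \emph{system} $\Q=(Q_\nu)_{\nu\ge1}$ consists of ordered sets of places of level $\nu$, of constant size $|\Q|$ and with constant residual pairs. Fix a nonprincipal ultrafilter $\U$, and put
$$R_\Q=\varprojlim_n\prod\nolimits_\U R_{Q_\nu}/\m_{R_{Q_\nu}}^n,\qquad\overline R_\Q=R_\Q/\m_{R^{loc}}R_\Q .$$
These are complete noetherian local rings, since the tangent spaces are bounded. They contain elements $\delta_i$, $1\le i\le|\Q|$. Setting $\delta_i=1$ removes the $i$-th place.

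\begin{prop}\label{tw}
There is a system $\Q$ in which every pair $(h,\alpha)$ with $h\in\rb(\Gamma_\infty)$ occurs, and such that $\dim\overline R_\Q\le|\Q|-\beta$.
\end{prop}

\begin{proof}
Let $h_0=\dim\overline R_\emptyset$. By Chebotarev's theorem, we may start with a system containing each pair $h_0+\beta$ times. Suppose that $c=\dim\overline R_\Q-|\Q|>-\beta$. It suffices to enlarge $\Q$ so as to decrease $c$.

\emph{a) Points with dense image.} Let $Z$ be a component of $\Spec\overline R_\Q$ of maximal dimension. If $j$ of the $\delta_i$ equal $1$ on $Z$, then cutting $Z$ by the others gives $c+j\le h_0$. So $j<h_0+\beta$. Hence $Z$ has a one-dimensional point $x:\overline R_\Q\to A=k'[[t]]$ such that each pair occurs at a place with $x(\delta_i)\ne1$.

The point $x$ defines $\rho_x:\mathbf\Gamma=\prod_\nu\Gamma_\infty\to GL_d(A)$. Inertia at such a place acts by $ze_w+1-e_w$, where $z\in1+tA$ has infinite order. So $e_w$ lies in the Lie algebra of the Zariski closure of the image. Every $l'$-element of $\rb(\mathrm{Gal}(\overline F/F(\zeta_l)))$ lies in $\rb(\Gamma_\infty)$. By Lemma \ref{lie} and Nakayama's lemma, these $e_w$ generate the Lie algebra $M_d(A)$. Thus $\rho_x$ has Zariski dense image.

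\emph{b) Cohomology.} For fixed $n$ and $\U$-almost all $\nu$, the point $x$ induces a map $R_{Q_\nu}\to A/t^n$. Let $W_n$ be the corresponding adjoint representation of $\Gamma^+$, and put
$$\mathcal H^i_n=\prod\nolimits_\U H^i(\Gamma^+_{S\cup Q_\nu},W_n(1)),\qquad\mathcal H^i=\varprojlim_n\mathcal H^i_n .$$
The groups $\mathcal H_n^i$ are finite, because $|Q_\nu|$ is bounded. The long exact sequences show that the $\mathcal H^i$ are finitely generated over $A$, and give
$$0\to\mathcal H^1/t^n\to\mathcal H^1_n\to\mathcal H^2[t^n]\to0 .$$
The formula $\phi\mapsto\tr(e_{\gamma,\alpha}\phi(\gamma))$, for $\gamma\in\mathbf\Gamma$, defines linear forms on $\mathcal H^1$ and on the $\mathcal H_n^1$. Their common kernel $\mathcal D\subset\mathcal H^1$ is cut out by finitely many of them. The common kernel of these finitely many forms on $\mathcal H^1_n$ has length $n\rk\mathcal D+O(1)$.

By Lemma \ref{cocycle}, some $t^a\mathcal D$ restricts to zero on $\mathbf\Gamma$. Its image in $\mathcal H^1_n$ is therefore inflated from $\Gamma^+/\Gamma_\infty$. This group is the product of $\mathbb Z_l$ and a finite group of order prime to $l$. So the inflated classes form a module of length $h^0(\Gamma^+,W_n(1))$. This length is $n\eta$ with $\eta\in\{0,1\}$, as the $\Gamma_\infty$-invariants are the scalars. Hence $\rk\mathcal D\le\eta$.

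\emph{c) New places.} For each chosen form, given by $\gamma=(\gamma_\nu)$ and $\alpha$, add a place of level $\nu$ whose Frobenius approximates $\gamma_\nu$. We ask for agreement on the finite extension cut out by $\zeta_{l^\nu}$, by the representations attached to all maps $R_{Q_\nu}\to A/t^n$ with $n\le\nu$, and by the above cohomology classes for these representations. Do this for all the components $Z$, and call the enlarged system $\Q'$.

At a Taylor--Wiles place, the tangent space is the sum of the unramified classes and a free $A/t^n$-module of rank one. Its annihilator consists of the unramified classes with $\tr(e_w\phi(\Frob_w))=0$. By b), the dual Selmer group for $\Q'$ has length $h^1_\perp\le n\eta+O(1)$. The Greenberg--Wiles formula and (G3) now give
$$\mathrm{length}\ \mathrm{Der}_k(\overline R_{\Q'},A/t^n)=n(|\Q'|-\beta)+h^1_\perp-n\eta\le n(|\Q'|-\beta)+O(1).$$
In this computation the terms $h^0$ at the places above $S$ are cancelled by the frames. By the Jacobian criterion, every component of $\Spec\overline R_{\Q'}$ through $x$ has dimension at most $|\Q'|-\beta$.

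A component of dimension at least $|\Q'|+c$ would meet $\Spec\overline R_\Q$ in dimension at least $|\Q|+c$. It would contain some $Z$, and hence some $x$. So there is none, and $c$ has decreased.
\end{proof}

\section{The patched cohomology}

Fix $\Q$ as in Proposition \ref{tw}. At $w\in Q=Q_\nu$, take the parahoric subgroup whose first block has size $\dim\rho_\alpha$, and in it the kernel of the map to $D_w$ given by the determinant of that block. This defines a level $I^v_1(Q)$. As in \cite[\S5]{Th}, let $\m_Q$ be generated by $\m$ and by the Hecke operators at $w$ which force the Frobenius eigenvalues of the first block to reduce to $\alpha$. Put
$$H_\nu=\varinjlim_nH^{d-1}(\Sh_{I_1^v(Q_\nu)K(n),\overline F},V_\xi)_{\m_{Q_\nu}} .$$
By (A1) and (G1), the perfect complex computing this localized cohomology has torsion free cohomology in a single degree. So $H_\nu^{K(n)}$ is projective over $\O[D_Q\times K/K(n)]$.

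A lift has $\Pi_w=\pi_\alpha\times\pi'$, and its localized invariants at $w$ are those of $\pi_\alpha\otimes\pi'$. They are nonzero exactly when $\rho_{\Pi,w}$ satisfies the condition of \S3, and they then have dimension one. Hence $R_Q$ acts on $H_\nu\otimes\mathcal T$, compatibly with $D_Q$. Moreover the $D_Q$-coinvariants of $H_\nu^{K(n)}$ have the same rank and the same eigensystems as the cohomology of level $I^vK(n)$.

Let $\Lambda=\mathcal T[[\delta_i-1]]$, of dimension $1+d^2n_S+|\Q|$. Put
$$H_\infty=\varinjlim_n\varprojlim_{\mathfrak a}\prod\nolimits_\U (H_\nu^{K(n)}\otimes\mathcal T)/\mathfrak a,$$
where $\mathfrak a$ runs through the open ideals of $\Lambda$. This is a smooth representation of $G_v$ over $R_\Q$, with a commuting action of $\Gamma$. Each $H_\infty^{K(n)}$ is finite projective over $\Lambda[K/K(n)]$. Since the depth at $v$ of the lifts is bounded, $H_\infty$ is generated by one of them. So the image $\T$ of $R_\Q$ in $\End H_\infty$ is finite over $\Lambda$. We also have $\rho_\infty:\Gamma\to GL_d(R_\Q)$.

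By Proposition \ref{tw}, $R_\Q$ is finite over a power series ring $P$ in $|\Q|-\beta$ variables over $R^{loc}$. By \eqref{dimloc}, $\dim P\le\dim\Lambda$. The modules $H_\infty^{K(n)}$ have depth $\dim\Lambda$, so they are maximal Cohen--Macaulay over $P$. Thus every component of $\Spec\T$ has dimension $\dim\Lambda$ and maps onto a component of $\Spec P$, hence onto a component of $\Spec R_v$. We call the components of $\Spec R_v$ obtained in this way \emph{automorphic}. There is at least one.

\begin{prop}\label{patch}
\begin{enumerate}
\item $H_\infty\simeq\rho_\infty\otimes_{R_\Q}\pi_\infty$ for a smooth $R_\Q[G_v]$-module $\pi_\infty$.
\item At a geometric generic point $y$ of $\Spec\T$, every constituent of $\pi_\infty$ is the generic representation $\pi(r_y)$ attached to $r_y=\rho_{y,v}$.
\item Every automorphic component contains $\rho_{\Pi,v}$ for a lift $\Pi$ of level $I^v$.
\end{enumerate}
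\end{prop}

\begin{proof}
(1) Let $\Pi$ occur in $H_\nu$, with no $\delta_w^{d!}$ acting trivially. By Sen's theorem and (G1), the restriction of $\rho_\Pi$ to a small open normal subgroup is a sum of pairwise nonisomorphic irreducible representations $V_j$. The $d!$-th power of any Galois element preserves each $V_j$. Applying this to inertia at $w$, we see that $e_w$ preserves each $V_j$. The $e_w$ generate $M_d$ by Lemma \ref{lie}, so there is only one $V_j$. By (G2), $R(\Pi)$ is a multiple of $\rho_\Pi$.

Choose $\gamma_1,\dots,\gamma_{d^2}\in\Gamma$ such that the $\rb(\gamma_j)$ form a basis of $M_d(k)$. For $\gamma\in\Gamma$, write $\rho(\gamma)=\sum a_j\rho(\gamma_j)$ in the universal deformation. We have shown that
$$\textstyle\prod_i(\delta_i^{d!}-1)\cdot\bigl(\gamma-\sum_j a_j\gamma_j\bigr)$$
kills every $H_\nu$. It therefore kills $H_\infty$. As $H_\infty$ is torsion free over the domain $\Lambda$, the second factor kills it. So $R_\Q[\Gamma]$ acts through $M_d(R_\Q)$, which proves (1).

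(2) The following two properties hold for each $H_\nu$ by (G1) and (T). They pass to the limit, because the operators involved have denominators independent of $\nu$. First, for $\gamma\in W_v$, the element $\pi\mapsto\tr r(\pi)(\gamma)$ of the Bernstein centre acts as $\tr\rho_\infty(\gamma)$. Secondly, the $\sigma(\tau)$-isotypic part is supported on the components of type $\preceq\tau$.

Let $y$ lie over $C$. By the first property, every constituent at $y$ has the supercuspidal support of $\pi(r_y)$. The segments of $r_y$ lie on distinct lines, so any other representation with this support has type $\prec\tau_C$. The second property and (T) exclude it.

(3) A component of $\Spec\T$ surjects onto $\Spec\Lambda$, so it has a point above the augmentation $\Lambda\to\O$. This point lies in the support of $H_\infty\otimes_\Lambda\O$, on which $R_\Q$ acts through the Hecke algebra of level $I^v$.
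\end{proof}

\section{Local behaviour of monodromy along a divisor}

In this section $\q\not\ni\varpi$ is a height one prime of $R_v$ lying on at least two components.

\begin{lemma}\label{node}
At a general closed point $x$ of $V(\q)[1/l]$, the multisegment is $\n'=\Delta+\Delta'+\n_0$, where $\Delta=[a,b]$ and $\Delta'=[a',b']$ are linked, $a<a'$, and no other pair of segments touches. Put $\n=[a,b']+[a',b]+\n_0$. Exactly two components $C,C'$ pass through $x$. Near $x$, their generic multisegments are unramified deformations of $\n$ and $\n'$ respectively.
\end{lemma}

Here $[a',b]$ is empty if $a'=b+1$.

\begin{proof}
The image of $\q$ in $X$ has codimension at most one. By the flatness statement following (R), at most one pair of segments touches at $\q$. The same is then true at a general $x$.

Decompose the Weil--Deligne representation at $x$ according to its irreducible constituents, with multiplicity spaces $V_\varrho$. Put $\mathfrak g_0=\bigoplus\End V_\varrho$ and $\mathfrak g_1=\bigoplus\Hom(V_{\varrho_c},V_{\varrho_{c+1}})$. Up to formally smooth factors, the completion of $R_v[1/l]$ at $x$ is a completion of
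$$Y=\{(A,N)\in\mathfrak g_0\times\mathfrak g_1:[A,N]=0\},$$
where $A$ is the logarithm of the unipotent part of Frobenius. The orbits of $\prod GL(V_\varrho)$ in $\mathfrak g_1$ correspond to multisegments, their closure order is the order in (Z), and $Y$ is a vector bundle over each orbit.

If no pair were linked, the orbit of $x$ would be open and $x$ would be a smooth point. So $\n'$ is as stated. The union of the orbits $O$ of $\n$ and $O'$ of $\n'$ is open. The spaces $V_{\varrho_a}$ and $V_{\varrho_{b'}}$ are lines. Let $f(A)$ be the difference of the eigenvalues of $A$ on them. The fibres of $Y$ over $O'$ have dimension one more than those over $O$, as one sees by counting homomorphisms between the segments. The form $f$ vanishes on the fibres over $O$ and not on those over $O'$. Over $O\cup O'$, the variety $Y$ is therefore the union of two smooth varieties: the vector bundle $\{f=0\}$ over $O\cup O'$, and the vector bundle $Y|_{O'}$.
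\end{proof}

\begin{prop}\label{char0}
If one of $C,C'$ is automorphic, then so is the other.
\end{prop}

\begin{proof}
\emph{a) The fibre.} Choose a closed point $y$ of $\Spec\T[1/l]$ above $x$. After enlarging $\O$, it lies above a map $s:\Lambda\to\O$. Let $\pi_y$ be the localization at $y$ of $\pi_\infty\otimes_{\Lambda,s}\Ql$. It has finite length, and $\T$ acts on it through a local artinian $\Ql$-algebra $\mathcal A$.

Let $m$ and $m'$ be the total generic multiplicities of $\pi_\infty$ on the branches of $\Spec\T$ at $y$ that lie over $C$ and over $C'$. Then $m+m'>0$, and we must show that both are positive. The invariants of $\pi_\infty$ are free over $\Lambda$, so traces of Hecke operators specialize. Proposition \ref{patch}(2) therefore gives
\begin{equation}\label{groth}
[\pi_y]=m[I(\n)]+m'[I(\n')]=(m+m')[L(\n)]+m'[L(\n')].
\end{equation}

\emph{b) Patching perverse sheaves.} Let $\mathcal F$ be a subquotient of $\Psi$, or one of the sheaves in Proposition \ref{psi}. At level $I^vK(n)$ choose a Hecke stable lattice $\mathcal F^\circ$, and pull it back to the auxiliary levels. Form
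$$\varprojlim_j\prod\nolimits_\U H^i\Bigl(R\Gamma(\Sh_{I^v_1(Q_\nu)K(n),\bar s},\mathcal F^\circ\otimes V_\xi)\otimes^{\mathbb L}_{\O[D_{Q_\nu}],s}\O/\varpi^j\Bigr)_{\m_{Q_\nu}} .$$
Tensor with $\Ql$ and pass to the direct limit over $n$. The product over $\nu$ of the anemic Hecke algebras acts on the result. On $\pi_y$ it generates $\mathcal A$, since the unframed deformation rings are generated by traces. So we can localize at $y$. Call the result $\H^i(\mathcal F)$.

It does not depend on the lattice, because morphisms of sheaves have denominators independent of $\nu$. It takes short exact sequences to long exact sequences. Indeed $\varprojlim^1$ vanishes on a tower of ultraproducts: at index $\nu$, solve the first $\nu$ of the defining equations. By properness and Proposition \ref{patch}(1),
$$\H^0(\Psi)=\rho_{\mathcal A}\otimes_{\mathcal A}\pi_y,\qquad\H^i(\Psi)=0\quad(i\ne0).$$

Let $\mathfrak s$ be the supercuspidal support of $\n$, and let $g=\dim r(\varrho_a)$. Using the centres of the categories of smooth representations of $G_v$ and of $W_v$, localize $\H^i$ at $(\mathfrak s,r(\varrho_c))$. Write $H_c$ for this localization of $\H^0(\Psi)$. Both $\varrho_a$ and $\varrho_{b'}$ have multiplicity one in $\mathfrak s$. Hence
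\begin{equation}\label{same}
H_a\simeq\pi_y^{\oplus g}\simeq H_{b'}\quad\text{as representations of }G_v.
\end{equation}

Let $E^i_{\Delta_0}$ be the localization of $\H^i(\mathcal P(t,j))$, where $\Delta_0=[c-j,c-j+t-1]$. By means of $N$, this $G_v$-module depends only on $\Delta_0$ and $i$. By Proposition \ref{psi}, a multiple of it is parabolically induced from a module $\St\otimes\,U^i_{\Delta_0}$. It vanishes unless $\Delta_0\subset\mathfrak s$. Its irreducible subquotients are exactly those of the representations $\St(\Delta_0)\times L(\mathfrak u)$, where $L(\mathfrak u)$ runs through the irreducible subquotients of $U^i_{\Delta_0}$. These have support $\mathfrak s-\Delta_0$. No finiteness is needed for this: apply the lemmas of Nakayama and Artin--Rees, over the localized Bernstein centre, to finitely generated submodules of $U^i_{\Delta_0}$.

\emph{c) Two exact sequences.} Since $\varrho_{a-1}\notin\mathfrak s$, the filtration by the kernels of the powers of $N$ gives a spectral sequence with terms $E^i_{[a,c]}$, $c\ge a$, converging to $H_a$. Shorter segments come first in this filtration.

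Suppose that some $U^i_{[a,c]}$ has a subquotient $L(\mathfrak u)$ with $[a,c]+\mathfrak u\notin\{\n,\n'\}$, and take $c$ minimal. By (Z), $L([a,c]+\mathfrak u)$ occurs in $E^i_{[a,c]}$. It does not occur in any $E^*_{[a,c']}$ with $c'>c$, because the operations in (Z) cannot shorten the segment starting at $a$. It does not occur for $c'<c$ either, since by minimality those terms involve only $L(\n)$ and $L(\n')$. So it survives in $H_a$, which contradicts \eqref{groth}.

Hence only $E^*_\Delta$ and $E^*_\cup:=E^*_{[a,b']}$ can be nonzero. The only subquotient of $E_\cup^*$ is $L(\n)$, and the only subquotient of $U_\Delta^*$ is $\St(\Delta')\times I(\n_0)$. The same argument applies at $b'$, with the filtration by the images of the powers of $N$, in which longer segments come first. We obtain long exact sequences
$$E^i_\Delta\to\H^i(\Psi)_a\to E^i_\cup\to E^{i+1}_\Delta,\qquad E^i_\cup\to\H^i(\Psi)_{b'}\to E^i_{\Delta'}\to E^{i+1}_\cup .$$
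A nonzero $E^i_\Delta$ or $E^i_{\Delta'}$ contains $L(\n')$, which does not occur in $E_\cup^*$. So these modules vanish for $i\ne0$. The first sequence then confines $E^i_\cup$ to $i\in\{-1,0\}$, and the second confines it to $i\in\{0,1\}$. Thus everything lies in degree $0$:
$$0\to E_\Delta\to H_a\to E_\cup\to0,\qquad0\to E_\cup\to H_{b'}\to E_{\Delta'}\to0 .$$
A multiple of $E_\Delta$ is an iterated extension of copies of $\St(\Delta)\times\St(\Delta')\times I(\n_0)$. The same holds for $E_{\Delta'}$ with $\Delta$ and $\Delta'$ exchanged. By \eqref{groth} and \eqref{same}, $E_\Delta$ and $E_{\Delta'}$ have length $2gm'$, and $E_\cup$ has length $gm$.

\emph{d) Lowering.} Suppose $m'=0$. The kernel of $N^{b'-a}$ on $\Psi$ contributes at $a$ only through the $E^*_{[a,c]}$ with $c<b'$. Its cokernel contributes at $b'$ only through the $E^*_{[c,b']}$ with $c>a$. All of these vanish, so $N^{b'-a}:H_a\to H_{b'}$ is bijective. But this map comes from a map between summands of $\rho_{\mathcal A}$. That map is zero modulo the maximal ideal of $\mathcal A$, because $\n'$ has no segment containing both $a$ and $b'$. This contradicts Nakayama's lemma.

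\emph{e) Raising.} Suppose $m=0$. Then $H_a=E_\Delta$ and $H_{b'}=E_{\Delta'}$. Every irreducible subrepresentation of $H_a$ is the socle of $\St(\Delta)\times\St(\Delta')\times I(\n_0)$. Every irreducible subrepresentation of $H_{b'}$ is the socle of $\St(\Delta')\times\St(\Delta)\times I(\n_0)$. As $\n_0$ touches neither segment, these socles are different by (Z). This contradicts \eqref{same}.
\end{proof}

\section{Automorphic congruences along the special fibre}

\begin{prop}\label{charl}
Let $\q\ni\varpi$ be a height one prime of $R_v$. If one component through $\q$ is automorphic, then all of them are.
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of the $\varpi$-adic completion of the fraction field of $\Lambda$, with valuation ring $\O_\Omega$. The support of $H_\infty$ in $\Spec P$ contains a prime of codimension one above $\q$. So $\T$ has a prime of dimension $\dim\Lambda-1$ above $\q$, and this prime lies above $\varpi\Lambda$. Choose a maximal ideal of $\T\otimes_\Lambda\O_\Omega$ above it. Let $\pi'$ be the corresponding summand of $\pi_\infty\otimes_\Lambda\O_\Omega$, and $\bar r$ the residual representation at $v$. Each $\pi'^{K(n)}$ is projective over $\O_\Omega[K/K(n)]$. By Proposition \ref{patch}(2), the constituents of $\pi'\otimes\Omega$ are representations $\pi(r_y)$, where $r_y$ lifts $\bar r$ and is a generic point of an automorphic component.

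\emph{a) The components through $\q$.} The image of $\q$ in $X$ is the generic point of a stratum of the special fibre. Hence $\bar r=\bigoplus_i\Ind(\theta_i\otimes\bar r_i)$, where $\Sigma$ is a single unipotent Jordan block on $\bar r_i$. The eigenvalues of $\Phi$ on $\bar r_i$ lie in $z_iq_{\theta_i}^{\mathbb Z}$, with the $z_i$ algebraically independent over $\overline{\mathbb F}_l$. By Hensel's lemma every lifting of $\bar r$ decomposes in the same way. Let $s_i$ be the multiset of eigenvalues of $\Sigma$ on the $i$-th piece. It consists of $l$-power roots of unity and is stable under $q_{\theta_i}$-th powers.

The liftings with given $s=(s_i)$ form a space that is formally smooth over $\O$. Indeed, on each piece $\Sigma$ and $\Sigma^{q_{\theta_i}}$ are cyclic with the same prescribed characteristic polynomial, and $\Phi$ ranges over a torsor under their smooth centralizer. These spaces are therefore the components of the strict henselization of $R_v$ at $\q$. It suffices to show that every $s$ is the invariant of some $r_y$.

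\emph{b) Separating the pieces.} We have $\pi(r_y)=\times_i\pi_{y,i}$. Let $M$ be the corresponding Levi subgroup and $K_M=K\cap M$. For strictly positive $z$ in the centre of $M$, the operators $[K(n)zK(n)]$ commute with each other and with $K_M$. By Jacquet's lemma, the part of the $K(n)$-invariants on which they are invertible is the space of invariants of the Jacquet module. There they act by $z$, up to a power of $q_v^{1/2}$.

Since the $z_i$ are independent, the geometric lemma shows that $\bigotimes_i\pi_{y,i}$ is singled out in the Jacquet module of $\pi(r_y)$ by its residual central character. This character is a unit and does not depend on $y$. The corresponding generalized eigenspace is a $K_M$-stable direct summand of $\pi'^{K(n)}$, hence projective. Let $\mathcal Y$ be the sum of the $\bigotimes_i\pi_{y,i}$, counted with their multiplicities. We have shown that its $(K(n)\cap M)$-invariants admit a lattice projective over $K_M/(K(n)\cap M)$.

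\emph{c) Passing to finite groups.} As $\Sigma$ is cyclic, $\pi_{y,i}$ is a product of generalized Steinberg representations built on pairwise inertially inequivalent supercuspidals. Its Bernstein component determines $s_i$, and conversely. For fixed $i$, the supercuspidals arising from all possible $s_i$ have the same endo-class, since this depends only on wild inertia \cite{BH}.

We use the functor attached to that endo-class \cite{SZ}, \cite[\S5]{MS}, \cite[\S6]{Sh1}. It is $\mathbf K_i=\Hom_{J_i^1}(\kappa_i,-)$, where $J_i^1$ is a normal pro-$p$ subgroup of a compact open group $J_i$, the quotient $J_i/J_i^1$ is a finite general linear group, and $\kappa_i$ is a representation of $J_i$. These functors are compatible with parabolic induction. They send distinct inertial classes of supercuspidals of the given endo-class to distinct irreducible cuspidals, and generalized Steinberg representations to generalized Steinberg representations. So $\mathbf K_i(\pi_{y,i})$ is an irreducible generic character $\chi(\tilde s_i)$. Its semisimple parameter $\tilde s_i$ is defined for every possible $s_i$, and $s_i\mapsto\tilde s_i$ is injective.

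The $l'$-part of $\tilde s_i$ does not depend on $s_i$. To see this, take an integral $\Ql$-representation in the Bernstein component of $s_i$. By \cite{Vi}, its constituents modulo $l$ occur in the reduction of a product of unramified twists of the supercuspidal with parameter $\Ind\theta_i$. The functor $\mathbf K_i$ is exact and commutes with reduction, and it sends such a product into one fixed Lusztig series. The claim follows because the $l'$-part of the parameter is constant on $l$-blocks \cite{BM}.

\emph{d) Conclusion.} We may assume $\prod J_i\subset K_M$. By b), applying $\bigotimes\mathbf K_i$ to $\mathcal Y$ gives a nonzero projective character
$$\textstyle\Theta=\sum_{\tilde s}\mu(\tilde s)\chi(\tilde s)$$
of $\prod J_i/J_i^1$. It involves only generic characters, and it vanishes off the $l$-regular elements. Let $T$ be a maximal torus containing $\tilde s$. The Deligne--Lusztig characters $R_T(\tilde s)$ and $R_T(\tilde s_{l'})$ agree on $l$-regular elements. A generic character has inner product $\pm1$ with such a character if their parameters are conjugate, with a sign depending only on $T$, and $0$ otherwise. Pairing with $\Theta$ gives $\mu(\tilde s)=\mu(\tilde s_{l'})$. By c), all tuples $s$ have the same multiplicity, and this multiplicity is nonzero.
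\end{proof}

\section{Mazur's principle}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\O$ so large that the components of $R_v$ are geometrically irreducible. The local ring $R_v$ is Cohen--Macaulay. By Hartshorne's connectedness theorem, any two components are joined by a chain in which consecutive members share a height one prime. At least one component is automorphic. By Propositions \ref{char0} and \ref{charl}, all of them are. Proposition \ref{patch}(3) gives the first assertion.

A lifting $r$ of type $\tau$ lies on a component $C$ of type $\tau$. If $\rho_{\Pi,v}$ lies on $C$, then it lies on no other component, because $\Pi_v$ is generic. So it has type $\tau$.
\end{proof}

\begin{coro}\label{cor}
Assume \textup{(A1)} and \textup{(A2)}, and consider lifts of weight $\xi$ and level $I^v$.
\begin{enumerate}
\item Some lift has the same Artin conductor at $v$ as $\rb_v$.
\item Suppose that $\rb_v^{ss}$ is a sum of characters. Let $(t_1,\dots,t_r)$ be the Jordan type under $\rb$ of a generator of a Sylow pro-$l$ subgroup of inertia; for $l\ge d$ this is the Jordan type of the residual monodromy operator. Then some lift has $\Pi_v\simeq\St_{t_1}(\chi_1)\times\dots\times\St_{t_r}(\chi_r)$ with the $\chi_i$ characters.
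\item If $\rb_v\simeq\bigoplus_i\overline\chi_i\otimes(1\oplus\overline\epsilon\oplus\dots\oplus\overline\epsilon^{\,t_i-1})$, then some lift has a local component of this same form $\St_{t_1}(\chi_1)\times\dots\times\St_{t_r}(\chi_r)$.
\item If $q_v$ has order $>d$ modulo $l$ and $\rb_v$ is a twist of $1\oplus\overline\epsilon\oplus\dots\oplus\overline\epsilon^{\,d-1}$, there are at least $2^{d-1}$ lifts with distinct Galois representations.
\end{enumerate}
\end{coro}

\begin{proof}
For (1) and (2), apply the theorem to a minimally ramified lifting \cite[\S2.4.4]{CHT}, in which each $\Sigma$ is unipotent and has the Jordan type of its reduction. For (3), apply it to a sum of twisted special representations whose monodromy is divisible by a high power of $l$.

In (4), every lifting splits into Frobenius eigenlines, and monodromy maps each line to the next. So $R_v$ is a power series ring over $\O[[x_i,y_i:1\le i<d]]/(x_iy_i)$. It has $2^{d-1}$ components, and each $\rho_{\Pi,v}$ lies on only one of them.
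\end{proof}

\end{document}
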